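# Slow movement of random walks in random environment on hyperbolic lattices

Claude

*Autonomous unpublished manuscript*

**Summary.** On a tree, a critical random walk in random environment can be so slow that its maximal displacement after $n$ steps is of order $(\log n)^3$. The known proofs rest on reversibility and on the absence of cycles. We show that the phenomenon needs neither. We consider i.i.d. uniformly elliptic environments on the $b$-adic hyperbolic lattice in any dimension, under an explicit upper bound on the outward drift, and we find the growth rate of the walk for every such law. Critical walks are recurrent, and their maximal displacement is either polynomial or almost surely equivalent to a constant multiple of $(\log n)^3$. For $b\ge3$, the slow behaviour occupies a non-empty open part of the critical set.

## 1. Introduction

### 1.1. From trees to lattices with cycles

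A nearest-neighbour walk in an i.i.d. environment on a supercritical Galton–Watson tree is reversible. Its conductances are $e^{-V(x)}$, where the potential $V$ is a branching random walk, and its behaviour is governed by $\psi(t)=\log \mathbf E\sum_{|x|=1}e^{-tV(x)}$. Lyons and Pemantle [15] proved that it is recurrent if and only if $\min_{[0,1]}\psi\le0$.

Suppose that this minimum is $0$, and write $X_n^*:=\max_{k\le n}|X_k|$. Hu and Shi showed that $X_n^*$ grows polynomially if $\psi'(1)<0$ [11], and is of order $(\log n)^3$ otherwise [12]. The constant is known.

**Theorem A (Faraud, Hu and Shi [9]).** *Suppose that $\psi(\theta)=\psi'(\theta)=0$ for some $\theta\in(0,1]$. Under integrability assumptions, almost surely on non-extinction, $X_n^*/(\log n)^3$ tends to $8/(3\pi^2\psi''(1))$ if $\theta=1$, and to $2\theta/(3\pi^2\psi''(\theta))$ if $\theta<1$.*

Finer results have followed, including the limit law of $|X_n|$ [13] and scaling limits in the diffusive case [2]. All start from the explicit potential, which disappears as soon as the graph has cycles. In dimension one, Bolthausen and Goldsheid [5, 6] overcame this obstacle and extended Sinai's theorem [19] to strips. On $\mathbb Z^d$ with $d\ge3$, by contrast, weak isotropic disorder leaves the walk diffusive [7]. This leaves the question whether slow movement in an i.i.d. environment is peculiar to graphs that look like lines or trees at large scale. We show that it is not.

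Fix integers $d\ge1$ and $b\ge2$. Let $\mathbb H$ be the set of $b$-adic cubes of the torus $(\mathbb R/\mathbb Z)^d$. A cube $x$ of side $b^{-n}$ has generation $|x|=n$, and the whole torus is the root $\varnothing$. From $x$, a *move* leads to its parent, to one of its $b^d$ children, or horizontally to one of the $2d$ cubes $x\pm b^{-|x|}e_i$. The root has an extra parent $\partial$, of generation $-1$, from which the walk returns to $\varnothing$.

This is the usual discretization of $(d+1)$-dimensional hyperbolic geometry, with periodic boundary conditions. It has one end, and for $d=1$ it is a planar graph quasi-isometric to the hyperbolic plane. The parent–child edges form a spanning tree $\mathbb T$. We write $\mathbb T_x$ for the subtree rooted at $x$, and $x_i$ for the ancestor of $x$ in generation $i$.

For a probability vector $\omega$ on the moves, let $\omega(\uparrow)$ be the mass of the parent and $\omega(\downarrow)$ the total mass of the children. Given $\delta>0$, let $\Sigma_\delta$ be the set of vectors such that
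$$\omega(e)\ge\delta\ \text{ for every move } e,\qquad b\,\omega(\uparrow)-\omega(\downarrow)\ge\delta. \tag{1.1}$$
Let $\mathscr P_\delta$ be the set of probability laws on $\Sigma_\delta$, with the weak topology. For $\nu\in\mathscr P_\delta$, the environment $(\omega(x,\cdot))_{x\in\mathbb H}$ is i.i.d. with law $\nu$ under $\mathbf P$. We write $P_u$ for the quenched law of the walk $(X_n)$ started at $u$, and $\mathbb P=\mathbf P\otimes P_\varnothing$. In general the walk is not reversible.

Changing finitely many vectors does not affect recurrence, so each law $\nu$ is either recurrent or transient. We call $\nu$ *critical* if it lies on the boundary of the set of recurrent laws in $\mathscr P_\delta$. In a recurrent environment, let $\mu$ be the invariant measure with $\mu(\partial)=1$. For a recurrent law, put
$$\psi(t):=\lim_{n\to\infty}\frac1n\log\mathbf E\sum_{|x|=n}\mu(x)^t. \tag{1.2}$$

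**Theorem 1.1.**

(i) *The transient laws form an open subset of $\mathscr P_\delta$. For each of them, $|X_n|/n$ converges $\mathbb P$-a.s. to a positive constant.*

(ii) *For a recurrent law, the limit (1.2) exists and $\min_{[0,1]}\psi\le0$. The function $\psi$ is convex and real analytic, and $\psi(t)$ depends continuously on the recurrent law.*

(iii) *The recurrent laws with $\min_{[0,1]}\psi<0$ form an open subset of $\mathscr P_\delta$. For each of them, $\mathbb P$-a.s.,*
$$\lim_{n\to\infty}\frac{\log n}{X_n^*}=\max_{0<t\le1}\frac{-\psi(t)}t .$$

*In particular, every critical law is recurrent and satisfies $\min_{[0,1]}\psi=0$.*

Our main result describes the walk at these laws.

**Theorem 1.2.** *Let $\nu\in\mathscr P_\delta$ be recurrent with $\min_{[0,1]}\psi=0$. The following holds $\mathbb P$-a.s.*

(i) *If $\psi'(1)=0$, then $\psi''(1)>0$ and*
$$\lim_{n\to\infty}\frac{X_n^*}{(\log n)^3}=\frac8{3\pi^2\psi''(1)}.$$

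(ii) *If $\psi'(1)>0$, and $\theta\in(0,1)$ is the zero of $\psi$, then $\psi''(\theta)>0$ and*
$$\lim_{n\to\infty}\frac{X_n^*}{(\log n)^3}=\frac{2\theta}{3\pi^2\psi''(\theta)}.$$

(iii) *If $\psi'(1)<0$, and $\kappa:=\inf\{t>1:\psi(t)=0\}\in(1,\infty]$, then*
$$X_n^*=n^{1-1/\min\{\kappa,2\}+o(1)}.$$

Since $\psi$ is no longer explicit, it is not obvious that the slow cases occur.

**Theorem 1.3.** *Let $b\ge3$ and $d\ge1$, and let $\delta$ be small enough. Each case of Theorem 1.2 occurs for some critical law. The critical laws of case (ii) form a relatively open subset of the critical set.*

To the best of our knowledge, neither a classification of this kind nor an example of Sinai-type slow movement was known for i.i.d. uniformly elliptic environments on a graph that is not quasi-isometric to a tree.

The second condition in (1.1) does not require the disorder or the horizontal probabilities to be small. It holds whenever $\omega(\uparrow)\ge(1+\delta)/(b+1)$. It enters only through Lemma 2.1, and we do not know whether it can be removed.

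### 1.2. The potential of a non-reversible walk

Fix a recurrent environment and put $V:=-\log\mu$. By invariance and ellipticity,
$$1\le\mu(\varnothing)\le1/\delta,\qquad |V(x)-V(y)|\le\log(1/\delta)\ \text{ for neighbours } x,y. \tag{1.3}$$
Let $T_D$ be the hitting time of a set $D$ and $\tau_n$ the hitting time of generation $n$. Put
$$\varrho_n:=P_\varnothing\{\tau_n<T_\partial\}.$$

Give the edge of $\mathbb T$ between $x$ and its parent the conductance $\mu(x)$, and let $\mathscr C_n$ be the effective conductance in $\mathbb T$ between $\partial$ and generation $n$. Write
$$R(x):=\sum_{i\le|x|}e^{V(x_i)},\qquad \overline V(x):=\max_{i\le|x|}V(x_i),\qquad W_k:=\sum_{|x|=k}\mu(x).$$
Thomson's principle says that
$$1/\mathscr C_n=\min_\eta\sum_{x,y}\eta(x)\eta(y)R(x\wedge y), \tag{1.4}$$
where $\eta$ ranges over probability measures on generation $n$, and $x\wedge y$ is the last common ancestor. We also use the Nash-Williams inequality and subadditivity of conductance:
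$$1/\mathscr C_n\ge\sum_{k\le n}1/W_k,\qquad \mathscr C_n\le\sum_{y\in\Pi}e^{-\overline V(y)}. \tag{1.5}$$
Here $\Pi$ is any set that meets every path of $\mathbb T$ from the root to generation $n$.

The first step is deterministic.

**Theorem 1.4.** *For every recurrent environment with values in $\Sigma_\delta$ and every $n$, we have $c\,\mathscr C_n\le\varrho_n\le C\,\mathscr C_n$, where $c,C>0$ depend only on $b,d,\delta$.*

This does not reduce the problem to Theorem A, because each increment of $V$ depends on the whole environment. We therefore cut $\mathbb H$ into annuli around a ray. Seen from the ray, the walk lives on a strip whose layers are infinite but independent. A Harnack inequality, uniform over a whole layer, shows that the increments of $V$ depend exponentially weakly on distant layers. This gives many-to-one and many-to-two formulas up to constant factors. Such precision is enough once the exact recursion behind the lower bound of [9] is replaced by an energy estimate.

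The paper is organized as follows.

- Section 2: the Harnack inequality and Theorem 1.4.
- Section 3: the potential along a ray.
- Section 4: spines and moment estimates.
- Section 5: Theorem 1.1.
- Sections 6 and 7: Theorem 1.2.
- Section 8: Theorem 1.3.

The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. In Sections 2 and 3 and in (4.1), (5.1) and (5.2), the constants do not depend on the environment or on its law.

## 2. A Harnack inequality. Proof of Theorem 1.4

In this section and the next, the environment is fixed and takes values in $\Sigma_\delta$. Let $\hat x$ be the centre of the cube $x$, and $rx$ the concentric cube that is $r$ times wider. Distances on the torus are in the supremum norm.

Let $B(x)$ be the union of the subtrees $\mathbb T_y$ over the cubes $y\subset3x$ of generation $|x|$. Along a ray $(x_j)_{j\ge0}$ of $\mathbb T$, put
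$$B_j:=B(x_j),\qquad A_j:=B_j\setminus B_{j+1},\qquad N_j:=A_{j-1}\cup A_j\cup A_{j+1},$$
with $A_{-1}:=\{\partial\}$. We call $A_j$ an *annulus*.

Since $b\ge2$, we have $5x_{j+1}\subset3x_j$. Hence all neighbours of $B_{j+1}$ lie in $B_j$, and the walk cannot skip an annulus. The same inclusion shows that, for $j\ge1$,
$$u\in A_j,\quad |u|,|v|\ge j+2,\quad \|\hat u-\hat v\|<b^{-j-2}\quad\Longrightarrow\quad v\in N_j. \tag{2.1}$$

**Lemma 2.1.** *If $|u|\ge j\ge-1$, then*
$$E_u\sum_{k<\tau_j}b^{-|X_k|}\le Cb^{-j}. \tag{2.2}$$
*Consequently, for $j\ge0$ and $r>0$,*
$$P_u\Big\{\sup_{k\le\tau_j}\|\hat X_k-\hat u\|\ge rb^{-j}\Big\}\le C/r. \tag{2.3}$$

*Proof.* At $x\in\mathbb H$, the drift of $b^{-|X_k|}$ equals
$$b^{-|x|}\,\frac{b-1}b\,\big[b\,\omega(x,\uparrow)-\omega(x,\downarrow)\big]\ \ge\ \frac\delta2\,b^{-|x|}.$$
This process is at most $b^{-j}$ up to time $\tau_j$, which gives (2.2). A step from $x$ moves the centre by at most $b^{1-|x|}$, so (2.3) follows from Markov's inequality. □

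The next lemma is a Harnack inequality up to the boundary at infinity, in the spirit of Ancona [3]. Its upper bound adapts the classical proof of the Carleson estimate [8].

**Lemma 2.2.** *Suppose that the environment is recurrent, and let $j\ge1$.*

(i) *From any $u\in A_j$, the walk hits $x_j$ before leaving $N_j$ with probability at least $c$.*

(ii) *If $f$ is bounded, harmonic on $N_j$, and non-negative on $N_j$ and its neighbours, then $f\asymp f(x_j)$ on $A_j$.*

*Proof.* Every $u\in N_j$ is joined to $x_j$ inside $N_j$ by a path of length at most $|u|-j+d+2$: go up to generation $j-1$, move horizontally to $x_{j-1}$, and step down.

By (2.1) and (2.3), there is a constant $i_0$ such that a walk started from $u\in A_j$ with $|u|>j+i_0$ reaches generation $j+i_0$ without leaving $N_j$ with probability at least $1/2$. Together with ellipticity this proves (i), and hence the lower bound in (ii).

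For the upper bound, the same paths give
$$f(u)\le M_i:=\delta^{-(i+d+2)}f(x_j)\qquad\text{for } u\in N_j \text{ with } |u|\le j+i .$$
We may therefore assume that $f(x_j)>0$. Suppose that $f(u)>2M_i$ for some $u\in N_j$, so that $|u|>j+i$. Run the walk from $u$ until it reaches generation $j+i$ or its centre has moved by $rb^{-j-i}$. Choose the constant $r$ so that the second alternative has probability at most $\delta/2$. Provided the walk cannot leave $N_j$ in the meantime, optional stopping gives
$$2M_i<M_i+\frac\delta2\sup f,$$
the supremum being over the possible stopping points. So there is a vertex $u'$ with
$$f(u')>2M_{i+1},\qquad |u'|\ge j+i,\qquad \|\hat u'-\hat u\|\le(r+1)b^{-j-i}.$$

Take a constant $i_1\ge2$ with $\sum_{i\ge i_1}(r+1)b^{-i}<b^{-2}$. If $f(u)>2M_{i_1}$ for some $u\in A_j$, then (2.1) allows us to iterate this step forever inside $N_j$. This contradicts the boundedness of $f$. □

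Assume recurrence for the rest of the section. Let $G$ be the Green function of the walk killed at $\partial$, so that $\mu=G(\varnothing,\cdot)$ on $\mathbb H$.

We use the standard comparison of a chain with its symmetrization (see [10]). For a finite set $D\subset\mathbb H$, let $\mathscr C(D)$ be the conductance in $\mathbb T$ between $\partial$ and $D$. Watch the walk on the generations $-1,\dots,n$, with $n$ so large that they contain $D$. The resulting finite chain has a kernel $\widetilde P\ge\omega$ and invariant measure $\mu$. With $h(u):=P_u\{T_\partial<T_D\}$,
$$P_\varnothing\{T_D<T_\partial\}=\sum_u\mu(u)h(u)(h-\widetilde Ph)(u)=\frac12\sum_{u,v}\mu(u)\widetilde P(u,v)\big(h(u)-h(v)\big)^2\ge\frac\delta2\,\mathscr C(D). \tag{2.4}$$

**Lemma 2.3.** *Let $y\in\mathbb H$ and $0\le j\le|y|$.*

(i) *If $u\in B(y_j)$, then $G(u,y)\ge c\,\mu(y)R(y_j)$.*

(ii) *If $j=|y|$ or $u\notin B(y_{j+1})$, then $G(u,y)\le C\mu(y)R(y_j)$.*

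*Proof.* Use the annuli of a ray through $y$. The function $g:=G(\cdot,y)$ is bounded, superharmonic on $\mathbb H$, and harmonic off $y$. Put $m_i:=\inf_{B_i}g$. Then $m_i$ is non-decreasing and $m_0=\mu(y)$. By recurrence and superharmonicity, $m_i=\inf_{A_i}g$.

(i) Let $2\le i\le|y|-4$. Consider the successive time intervals before $T_\partial$ that begin when the walk enters $B_{i+2}$ and end when it next leaves $B_{i-1}$. By Lemma 2.2(i), each interval contains a visit to $y_i$ with conditional probability at least $c$. So their expected number is at most $C\mu(y_i)$.

All visits to $y$ occur during these intervals. The conditional mean number of visits in one interval is the expected difference between the values of $g$ at its two ends, which lie in $A_{i+2}$ and $A_{i-2}$. Hence
$$\mu(y)\le C\mu(y_i)\Big(\sup_{A_{i+2}}g-m_{i-2}\Big)\le C\mu(y_i)(m_{i+2}-m_{i-2}),$$
by Lemma 2.2(ii) applied to $g-m_{i-2}$. Divide by $\mu(y_i)$ and sum over $2\le i\le j-4$. The boundedly many missing terms of $R(y_j)$ are controlled by (1.3) and $m_j\ge\mu(y)$.

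(ii) If $j\ge|y|-2$, then $g(u)\le g(y)\le Cg(y_j)$. Otherwise the walk must visit $A_{j+1}$ before $y$, and Lemma 2.2(ii) again gives $g(u)\le Cg(y_j)$. Finally, by (2.4),
$$\mu(y)\ge P_\varnothing\{T_{y_j}<T_\partial\}\,g(y_j)\ge c\,g(y_j)/R(y_j).\qquad\square$$

*Proof of Theorem 1.4.* The lower bound is (2.4). The upper bound is the Martin capacity argument of Benjamini, Pemantle and Peres [4]. Let $\eta(u):=P_\varnothing\{\tau_n<T_\partial,\ X_{\tau_n}=u\}$. Then $\sum_u\eta(u)G(u,y)=\mu(y)$ for $|y|=n$. By Lemma 2.3(i) and (1.4),
$$\varrho_n=\sum_{u,y}\eta(u)\eta(y)\frac{G(u,y)}{\mu(y)}\ge c\sum_{u,y}\eta(u)\eta(y)R(u\wedge y)\ge c\,\frac{\varrho_n^2}{\mathscr C_n}.\qquad\square$$

## 3. The potential along a ray

For $|x|\ge2$ the set $B(x)$ does not wrap around the torus, so all these sets are copies of one graph. Along a ray, define for $j\ge2$ the *letter*
$$\alpha_j:=\big(\text{the position of } x_{j+1} \text{ among the children of } x_j,\ \text{ the environment on } A_j\big).$$
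We call the first component the *digit*. It determines the shape of $A_j$ inside $B_j$. A word $\alpha_i\cdots\alpha_{j-1}$ thus describes the graph $B_i\setminus B_j$, its environment, and the moves that leave it. Words carry the product topology. We call a word *recurrent* if it can be read along a ray in some recurrent environment.

The next lemma plays the role that the contraction of exit matrices plays on a strip [5].

**Lemma 3.1.** *There are a constant $\rho\in(0,1)$ and, for each $m\ge0$, a Borel function $\phi_m$ on words of length $2m$, continuous at every recurrent word, with the following property. In every recurrent environment, along every ray, and for $k\ge m+2$,*
$$\big|V(x_{k+1})-V(x_k)-\phi_m(\alpha_{k-m}\cdots\alpha_{k+m-1})\big|\le C\rho^m .$$

*Proof.* For $m<6$, take $\phi_m=0$ and use (1.3). Let $m\ge6$, and put $h(u):=P_u\{T_{x_{k+1}}<T_{x_k}\}$. In a recurrent chain, the flow of excursions from $x_k$ to $x_{k+1}$ equals the flow in the opposite direction. Therefore
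$$V(x_{k+1})-V(x_k)=\log\frac{\sum_u\omega(x_{k+1},u)(1-h(u))}{\sum_u\omega(x_k,u)h(u)}. \tag{3.1}$$
Both sums are at least $\delta$, so it suffices to approximate $h$ uniformly.

Consider the four targets
$$D_0:=\{x_k\},\qquad D_1:=\{x_{k+1}\},\qquad D_2:=B_{k+m},\qquad D_3:=(\mathbb H\cup\{\partial\})\setminus B_{k-m}.$$
Let $f_a(u)$ be the probability that the first target hit from $u$ is $D_a$. These functions are determined by the word.

Put $g:=f_0+f_1+f_3$. For $a\in\{0,1,3\}$ and $j\ge k+2$, let $l_j$ and $L_j$ be the infimum and supremum of $f_a/g$ on $B_j\setminus D_2$. The functions $f_a-l_jg$ and $L_jg-f_a$ are non-negative and harmonic on this set, and vanish on $D_2$. If $j+4\le k+m$, apply Lemma 2.2(ii) to them and to $g$. We get, on $A_{j+2}$,
$$f_a-l_jg\ge c\Big(\frac{f_a}g(x_{j+2})-l_j\Big)g,\qquad L_jg-f_a\ge c\Big(L_j-\frac{f_a}g(x_{j+2})\Big)g .$$
By optional stopping, these inequalities extend to $B_{j+2}\setminus D_2$. Hence
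$$L_{j+2}-l_{j+2}\le(1-c)(L_j-l_j).$$
It follows that on $A_{k+m-1}$ the ratio $f_a/g$ is within $C\rho^m$ of $p_a:=(f_a/g)(x_{k+m-1})$. Moreover, Lemma 2.2(i) gives $f_0+f_1\ge c\ge cg$ on $A_{k+2}$. The inequality $f_0+f_1\ge cg$ extends in the same way, so $p_3\le1-c$.

Now start the walk in $D_2$, and decompose at its last visit to $D_2$ before it hits $D_0\cup D_1\cup D_3$. The law of the target that is hit is a mixture of the vectors $(f_a(u)/g(u))_{a=0,1,3}$ with $u\in A_{k+m-1}$. So it is within $C\rho^m$ of $(p_0,p_1,p_3)$.

The same argument applies with the order of the annuli reversed. From any point of $D_3$, the law of the first target hit among $D_0,D_1,D_2$ is within $C\rho^m$ of the vector given by
$$p'_a:=\frac{f_a}{f_0+f_1+f_2}(x_{k-m}),\qquad a=0,1,2.$$

Let $(h_2,h_3)\in[0,1]^2$ solve
$$h_2=p_1+p_3h_3,\qquad h_3=p'_1+p'_2h_2,$$
and put $e_a:=\sup_{D_a}|h-h_a|$. The Markov property gives
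$$e_2\le C\rho^m+(1-c)e_3,\qquad e_3\le C\rho^m+e_2.$$
Thus $h$ is uniformly within $C\rho^m$ of $\tilde h:=f_1+h_2f_2+h_3f_3$. Define $\phi_m$ by the right-hand side of (3.1), with $\tilde h$ in place of $h$. By ellipticity, this formula makes sense for every word.

Each $f_a(u)$ is a sum over finite paths, and so is lower semicontinuous in the word. We always have $\sum_af_a(u)\le1$, with equality at a recurrent word. Hence each $f_a(u)$ is continuous at such a word, and so is $\phi_m$. □

For a word $w$ of length $2m\ge2$, let $w^\circ$ be $w$ without its first and last letters. If $w$ is recurrent, then $|\phi_m(w)-\phi_{m-1}(w^\circ)|\le C_1\rho^m$ for some constant $C_1$. For arbitrary $w$, let $\chi_m(w)$ be this difference truncated to $[-C_1\rho^m,C_1\rho^m]$. For any finite word $w$, define
$$S(w):=\sum_{m\ge1}\ \sum_{w'}\chi_m(w'),$$
where $w'$ runs over the blocks of $2m$ consecutive letters of $w$.

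**Proposition 3.2.** *The function $S$ is continuous at recurrent words and vanishes on words of length at most one. There is a constant $C_2$ such that, for all words $w,w'$,*
$$|S(ww')-S(w)-S(w')|\le C_2. \tag{3.2}$$
*In every recurrent environment, along every ray, and for $2\le i\le j$,*
$$|V(x_j)-V(x_i)-S(\alpha_i\cdots\alpha_{j-1})|\le C_2. \tag{3.3}$$

*Proof.* The first two assertions follow from the construction. Fewer than $2m$ blocks of length $2m$ straddle the junction of $w$ and $w'$, which gives (3.2).

For (3.3), put $m_k:=\min\{k-i,j-k\}$ and group the blocks by their midpoint:
$$S(\alpha_i\cdots\alpha_{j-1})=\sum_{i\le k<j}\phi_{m_k}(\alpha_{k-m_k}\cdots\alpha_{k+m_k-1}).$$
Now apply Lemma 3.1 and note that $\sum_k\rho^{m_k}\le C$. □

## 4. Spines and moment estimates

Fix a recurrent law $\nu$. Along a ray with independent uniform digits the letters are i.i.d., because the annuli are disjoint. We relabel them $\alpha_0,\alpha_1,\dots$, and we put
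$$S_n:=S(\alpha_0\cdots\alpha_{n-1}),\qquad \overline S_n:=\max_{0\le k\le n}S_k.$$
We call $\overline S_n-S_n$ the *drawdown*.

By (3.2), the sequence $\mathbf Ee^{-tS_n}$ is sub- and supermultiplicative up to a constant factor. With (3.3), this shows that the limit (1.2) exists and that, locally uniformly in $t$,
$$\mathbf E\sum_{|x|=n}\mu(x)^t\ \asymp\ b^{dn}\,\mathbf Ee^{-tS_n}\ \asymp\ e^{n\psi(t)}. \tag{4.1}$$
Clearly $\psi$ is convex and $\psi(0)=d\log b$. For fixed $n$, the variable $S_n$ is bounded and is almost surely continuous in the word. So (4.1) also shows that $\psi(t)$ depends continuously on the recurrent law.

### 4.1. The tilted process

Put
$$\phi(\alpha_0,\alpha_1,\dots):=\sum_{m\ge1}\chi_m(\alpha_0\cdots\alpha_{2m-1}),\qquad \Phi_n:=\sum_{k<n}\phi(\alpha_k,\alpha_{k+1},\dots).$$
Then $|\Phi_n-S_n|\le C$. Let $\mathbf Q_n^t$ be the law of the first $n$ letters under the probability whose density is proportional to $e^{-t\Phi_n}$. Its density with respect to the i.i.d. law is $\asymp b^{dn}e^{-tS_n-n\psi(t)}$. By (3.2) we obtain two properties, for $i\le j\le n$ and bounded $s,t$.

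**(Q1)** Under $\mathbf Q^t_n$, given $\alpha_0,\dots,\alpha_{i-1}$, the law of $\alpha_i\cdots\alpha_{j-1}$ lies between $c\,\mathbf Q^t_{j-i}$ and $C\mathbf Q^t_{j-i}$.

**(Q2)** $\mathbf Q^t_n\big[e^{-s(S_j-S_i)}\big]\asymp e^{(j-i)(\psi(t+s)-\psi(t))}$.

**Lemma 4.1.** *The function $\psi$ is real analytic. If $\psi(\theta)=\psi'(\theta)=0$, then $\sigma^2:=\psi''(\theta)>0$, and under $\mathbf Q_n^\theta$ the process $(n^{-1/2}S_{\lfloor ns\rfloor})_{0\le s\le1}$ converges in law to Brownian motion with variance $\sigma^2$.*

*Proof.* We use the transfer operator method. Let $\operatorname{var}_mf$ be the largest oscillation of $f$ over sequences that share their first $m$ letters, and put $r:=\rho^{1/2}$. The function $\phi$ belongs to the Banach algebra of bounded measurable functions with norm
$$\|f\|:=\|f\|_\infty+\sup_{m\ge0}r^{-m}\operatorname{var}_mf.$$
Let $\mathcal L_tf(\alpha):=\mathbf E[e^{-t\phi(a\alpha)}f(a\alpha)]$, where $a$ is a random letter. Then
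$$\mathbf E\exp\Big(-\sum_{k<n}t_k\,\phi(\alpha_k,\alpha_{k+1},\dots)\Big)=\mathbf E\big[\mathcal L_{t_{n-1}}\cdots\mathcal L_{t_0}1\big]. \tag{4.2}$$

For real $t$, the operator $\mathcal L_t$ maps the cone
$$K_M:=\{f>0:\operatorname{var}_m\log f\le Mr^m\text{ for all } m\ge0\}$$
into $K_{r(M+|t|\|\phi\|)}$. For large $M$, the latter cone has finite projective diameter in $K_M$. By Birkhoff's contraction theorem (see [14]; the argument uses no property of the alphabet), $\mathcal L_t$ has a simple positive leading eigenvalue $\lambda(t)$, a positive spectral projection $\Pi_t$, and a spectral gap. By analytic perturbation, in a complex neighbourhood of any real point,
$$\mathcal L_t^n=\lambda(t)^n\big(\Pi_t+O(q^n)\big)\quad\text{for some } q<1,$$
with $\lambda$ and $\Pi$ analytic. Hence $\psi=d\log b+\log\lambda$ is analytic.

Now take $t_k=\theta+s_l/\sqrt n$ in (4.2) on the $l$-th of finitely many intervals, of lengths $u_ln$, and divide by the value at $s_l\equiv0$. The ratio tends to $\exp(\frac12\sigma^2\sum_lu_ls_l^2)$, which gives convergence of the finite-dimensional laws. Tightness follows from (Q2) with $s=\pm(j-i)^{-1/2}$, which yields $\mathbf Q^\theta_n|S_j-S_i|^4\le C(j-i)^2$.

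Suppose that $\sigma=0$. Since $\log\mathbf Ee^{-t\Phi_n}=n\log\lambda(t)+O(1)$ in a complex neighbourhood of $\theta$, Cauchy's estimates give $\sup_n\mathbf Q_n^\theta[S_n^2]<\infty$. By (Q1) and Ottaviani's argument, there is an $M$ such that
$$\mathbf Q_n^\theta\Big\{\max_{j\le n}|S_j|\le M\Big\}\ge\frac12\quad\text{for all } n.$$
If $|S_\ell|>2M+C_2$ had positive probability for some $\ell$, then by (Q1) such a block of letters would occur with probability tending to one. This is impossible by (3.2). Hence the $S_\ell$ are uniformly bounded and $\psi\equiv d\log b$, which contradicts $\psi(\theta)=0$. □

### 4.2. First and second moments

Fix $z$ with $|z|\ge2$. Whenever we work in $\mathbb T_z$, generations and ancestors are counted from $z$. For $x\in\mathbb T_z$, let $w(x)$ be the word read from $z$ to $x$, and put $S(x):=S(w(x))$. Define $\overline S(x)$, $R^z(x)$ and $\mathscr C^z_n$ in $\mathbb T_z$ as in Section 1.2, with $S$ in place of $V$.

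These quantities depend only on the environment in $B(z)$, and their law does not depend on $z$. By (1.3) and (3.3), the function $S$ changes by at most $C$ between neighbours in $\mathbb T_z$, and
$$\mathscr C_{n+|z|}\ge c\,\delta^{2|z|}\mathscr C^z_n,\qquad \mathscr C_{n+2}\le C\sum_{|z|=2}\mathscr C_n^z. \tag{4.3}$$
For $t\in[0,1]$ and $F\ge0$, the many-to-one formula reads
$$\mathbf E\sum_{|x|=n}e^{-tS(x)-n\psi(t)}F(w(x))\asymp\mathbf Q^t_n[F]. \tag{4.4}$$

For $x,y$ in generation $n$, let $j(x,y)$ be the largest $j\le n$ such that $B(x_j)$ meets $B(y_j)$. Note that $j(x,y)\ge|x\wedge y|$. Given a Borel set $E_n$ of words of length $n$, put
$$\eta(x):=e^{-tS(x)-n\psi(t)}\mathbf 1_{\{w(x)\in E_n\}},\qquad Z:=\sum_x\eta(x),\qquad \mathscr E:=\sum_{x,y}\eta(x)\eta(y)R^z(x_{j(x,y)}).$$
Then $\mathbf EZ\asymp\mathbf Q^t_n(E_n)$. By (1.4), $\mathscr C^z_n\ge Z^2/\mathscr E$ whenever $Z>0$.

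**Lemma 4.2.** *For $0\le i\le n$, let $E_i'$ and $E_i''$ be Borel sets that contain, respectively, the prefixes of length $i$ and the suffixes of length $(n-i-3)^+$ of all words in $E_n$. Put $q_i:=\mathbf Q^t_{(n-i-3)^+}(E_i'')$. Then*
$$\mathbf EZ^2\le C\sum_{i=0}^nq_i^2e^{-i\psi(t)}\,\mathbf Q^t_i\big[e^{-tS_i};E_i'\big],$$
$$\mathbf E\mathscr E\le C\sum_{i=0}^nq_i^2e^{-i\psi(t)}\,\mathbf Q^t_i\Big[e^{-tS_i}\sum_{l\le i}e^{S_l};E_i'\Big].$$

*Proof.* Group the pairs $(x,y)$ according to $i:=(j(x,y)-2)^+$, and put $i':=\min\{i+3,n\}$. Given $x_i$, there are boundedly many choices for $(x_{i'},y_{i'})$. Both vertices are at bounded distance from $x_i$, so $S(x_{i'})$ and $S(y_{i'})$ equal $S(x_i)+O(1)$. Also $R^z(x_{j(x,y)})\le CR^z(x_i)$.

If $i'<n$, the sets $B(x_{i'})$ and $B(y_{i'})$ are disjoint. They are both contained in $B(x_i)$: for $i\ge1$, the cube $3y_{i+2}$ lies in $7x_{i+2}\subset3x_i$. Hence the prefix of $w(x)$ and the suffixes of $w(x)$ and $w(y)$ are read in three disjoint regions, and so are independent. Split $S$ by (3.2), and apply (4.4) to each of the three words. □

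The next lemma amplifies a small probability by using independent subtrees, as in [17] and [9].

**Lemma 4.3.** *Suppose that $0<p_n\le(\mathbf EZ)^2/(4\mathbf EZ^2)$. Let $k_n\ge2$ be the least integer such that $\lfloor b^{k_n}/3\rfloor^dp_n\ge4\log n$. Almost surely, for all large $n$, there is a vertex $z$ of generation $k_n$ for which*
$$Z\ge\tfrac12\mathbf EZ,\qquad \mathscr E\le2\,\mathbf E\mathscr E/p_n. \tag{4.5}$$
*Consequently, almost surely for all large $n$,*
$$\varrho_n\ge\Big(\frac{p_n}{\log n}\Big)^C\,\frac{(\mathbf EZ)^2}{\mathbf E\mathscr E}. \tag{4.6}$$

*Proof.* By the Paley–Zygmund and Markov inequalities, (4.5) has probability at least $p_n/2$. There are $\lfloor b^{k_n}/3\rfloor^d$ vertices $z$ in generation $k_n$ whose sets $B(z)$ are disjoint. All of them fail with probability at most $n^{-2}$, so the Borel–Cantelli lemma applies. Then (4.6) follows from (4.3), Theorem 1.4, and the monotonicity of $\varrho_n$. □

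## 5. Proof of Theorem 1.1

### 5.1. Recurrent laws

Let $\nu$ be recurrent, and let $t$ minimize $\psi$ on $[0,1]$. Suppose that $\psi(t)>0$, and put $v:=-\psi'(t)$. Whether $t$ is an endpoint or not, $tv=v^+$. Take
$$E_n:=\{|S_i-vi|\le M+\varepsilon i\text{ for all } i\le n\},\qquad 0<\varepsilon<\psi(t)/2.$$
By (Q2) and Chernoff's bound, $\mathbf Q^t_n(E_n)\ge1/2$ for all $n$ if $M$ is large. Lemma 4.2 gives
$$\mathbf E\mathscr E\le C\sum_i(i+1)e^{-i(\psi(t)-2\varepsilon)}\le C.$$
By the Cauchy–Schwarz inequality, $\mathbf E\mathscr C_n^z\ge(\mathbf EZ)^2/\mathbf E\mathscr E\ge c$. Hence $\mathbf E\varrho_n$ does not tend to $0$, which contradicts recurrence. This completes the proof of (ii).

We thus have $\psi(t)\le0$. By (1.3), $\psi(t)\ge d\log b-t\log(1/\delta)$, so $t\ge t_0:=d\log b/\log(1/\delta)$. By (4.1),
$$\mathbf EW_k^t\le\mathbf E\sum_{|x|=k}\mu(x)^t\le Ce^{k\psi(t)}\le C. \tag{5.1}$$
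The first inequality of (1.5) and convexity give $\mathscr C_n^t\le(n+1)^{-1-t}\sum_{k\le n}W_k^t$. Therefore
$$\mathbf E\varrho_n\le\mathbf E\varrho_n^t\le Cn^{-t}\le Cn^{-t_0}, \tag{5.2}$$
where $C$ depends only on $b,d,\delta$. The variable $\varrho_n$ is a continuous function of finitely many vectors, so this bound passes to limits of recurrent laws. Such limits are therefore recurrent. Equivalently, the transient laws form an open set.

Next we relate $\varrho_n$ to hitting times. The index of the first excursion to $\partial$ that reaches generation $n$ is geometric with parameter $\varrho_n$. By Wald's identity,
$$E_\varnothing\tau_n\le\Big(1+\sum_{k<n}W_k\Big)\Big/\varrho_n. \tag{5.3}$$
By (5.1), $W_k$ grows at most polynomially, almost surely. Also $P_\varnothing\{\tau_n<n^{-2}/\varrho_n\}\le n^{-2}$. The Borel–Cantelli lemma yields
$$\log\tau_n=\log(1/\varrho_n)+O(\log n),\qquad\mathbb P\text{-a.s.} \tag{5.4}$$

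### 5.2. The subcritical phase

Suppose that $\min_{[0,1]}\psi<0$. Let $\gamma:=\max_{0<t\le1}(-\psi(t)/t)$, and let $t$ now denote a maximizer. Since $\varrho_n\le W_n$ and $\mathbf EW_n^t\le Ce^{n\psi(t)}$, we have $\varrho_n\le e^{-(\gamma+o(1))n}$ almost surely.

Put $v:=-\psi'(t)$ and $h:=\psi(t)+tv$. Maximality gives $h\ge0$ and $v-h=\gamma$. With $E_n:=\{|S_i-vi|\le\varepsilon n\text{ for all } i\le n\}$, property (Q2) and Lemma 4.2 give
$$\mathbf EZ\ge c,\qquad \mathbf EZ^2\le Cne^{\varepsilon n},\qquad \mathbf E\mathscr E\le Cn^2e^{(\gamma+2\varepsilon)n}.$$
By (4.6), $\varrho_n=e^{-(\gamma+o(1))n}$, and (5.4) gives the limit in (iii).

To prove openness, let $\nu_r\to\nu$ in $\mathscr P_\delta$. By (4.1), we may fix $\ell$ such that
$$e^{C_2}b^{d\ell}\,\mathbf E_\nu e^{-tS_\ell}<1.$$
For a word $w$ of length $\ell$, let $S^{(r)}(w)$ be the infimum of $S(w')$ over the words $w'$ that have the same digits as $w$ and whose vectors differ from those of $w$ by less than $1/r$ in the top $r$ generations. This function is upper semicontinuous, hence Borel. If $w_r\to w$ and $w$ is recurrent, then $S^{(r)}(w_r)\to S(w)$. By Skorokhod's representation, for all large $r$,
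$$q:=e^{C_2}b^{d\ell}\,\mathbf E_{\nu_r}e^{-tS^{(r)}}<1.$$

Sample the environment from $\nu_r$, and replace it beyond generation $n\ell+2+r$ by a fixed recurrent environment. The result is recurrent and has the same value of $\varrho_{n\ell+2}$. Apply (3.3) to the modified environment, on $n$ consecutive blocks of $\ell$ letters. On each block, the increment of its potential is at least $S^{(r)}-C_2$, evaluated at the original block. The original blocks are independent, so
$$\mathbf E_{\nu_r}\varrho_{n\ell+2}^t\le Cq^n.$$
Thus $\nu_r$ is recurrent. By continuity of $\psi$, it satisfies $\psi(t)<0$ for large $r$. This proves (iii).

### 5.3. Transient laws

We adapt the standard argument for trees [16, 1]. For $|x|\ge1$, put
$$\beta(x):=P_x\{X_k\in\mathbb T_x\setminus\{x\}\text{ for all } k\ge1\}.$$
It depends only on the environment in $\mathbb T_x$, and its law does not depend on $x$.

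By transience and (2.2), $|X_k|\to\infty$ and $\hat X_k$ converges. So the walk eventually stays in $B(z)$ for some $z$ with $|z|=2$. The set $\mathbb T_x\setminus\{x\}$ contains $B(z)$ for a suitable grandchild $z$ of $x$, and all these sets are copies of one connected graph. Hence $\mathbf E\beta>0$.

Moreover, $\beta(x)\ge\delta^k\max_y\beta(y)$, where the maximum is over the $b^{dk}$ descendants of $x$ that are $k$ generations below it. These variables are independent. So $\mathbf P\{\beta<c\,\delta^k\}\le(1-c)^{b^{dk}}$, and $\mathbf E(1/\beta)<\infty$.

Fix $k\ge1$. When the walk first enters a subtree $\mathbb T_x$ with $|x|=k$, say at $u$, the environment in $\mathbb T_u$ is unexplored. The walk then stays in $\mathbb T_u$ forever with annealed probability at least $\mathbf E\beta$. So the mean number of such subtrees that it enters is at most $1/\mathbf E\beta$.

The quenched mean number of visits to $x$ is at most $P_\varnothing\{T_{\mathbb T_x}<\infty\}/\beta(x)$, and the two factors are independent. Hence the mean time spent in generation $k$ is at most $\mathbf E(1/\beta)/\mathbf E\beta$. By Fatou's lemma, $\liminf\tau_n/n<\infty$ almost surely.

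Call $\tau_n$ a regeneration time if afterwards the walk stays among the strict descendants of $X_{\tau_n}$. This event has probability $\mathbf E\beta$ for each $n\ge1$. The path before such a time and the path after it use disjoint parts of the environment. As in [16, 20], there are therefore infinitely many regeneration times, and the increments of generation and of time between them are i.i.d. The former have mean $1/\mathbf E\beta$, by the renewal theorem. The latter have finite mean, since $\liminf\tau_n/n<\infty$. The law of large numbers completes the proof of (i). □

## 6. Proof of Theorem 1.2: the slow regimes

In cases (i) and (ii) we have $\psi(\theta)=\psi'(\theta)=0$ with $\theta\in(0,1]$, and $\sigma^2:=\psi''(\theta)>0$ by Lemma 4.1. Write $\mathbf Q_n:=\mathbf Q_n^\theta$, and put
$$\Gamma:=\begin{cases}\pi^2\sigma^2/8&\text{if }\theta=1,\\ \pi^2\sigma^2/2&\text{if }\theta<1,\end{cases}\qquad\qquad a:=\Big(\frac{3\Gamma}\theta\Big)^{1/3}.$$
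By (5.4), it suffices to prove that
$$n^{-1/3}\log\varrho_n\longrightarrow-a,\qquad\mathbf P\text{-a.s.} \tag{6.1}$$

For $\varepsilon>0$, let $u(s):=a(1-s)^{1/3}$ and $f:=u+\varepsilon$. Uniformly in $0\le s\le s'\le1$,
$$I(s,s'):=\Gamma\int_s^{s'}f^{-2}=\theta\,\big(u(s)-u(s')\big)+o_\varepsilon(1), \tag{6.2}$$
where $o_\varepsilon(1)\to0$ as $\varepsilon\to0$.

### 6.1. A small deviation estimate

The following lemma extends estimates of Mogulskii [18] and of [9, Section 3] to our dependent process.

**Lemma 6.1.**

(i) *Fix $M>0$. For $0\le i\le j\le n$, let $F_{i,j}$ be the set of words of length $j-i$ such that*
$$\overline S_k-S_k\le f\big(\tfrac{i+k}n\big)\,n^{1/3}+M\qquad\text{for all } k\le j-i,$$
*and such that $\overline S_{j-i}\le Mn^{1/3}$ if $\theta<1$. Uniformly in $i$ and $j$,*
$$\mathbf Q_{j-i}(F_{i,j})\le\exp\big\{-\big(I(\tfrac in,\tfrac jn)+o(1)\big)n^{1/3}\big\}.$$

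(ii) *Let $E_n$ be the set of words of length $n$ such that*
$$\max\{\overline S_k,\,an^{1/3}\}-S_k\le f\big(\tfrac kn\big)\,n^{1/3}\qquad\text{for all } k\le n,$$
*and such that $\overline S_n\le an^{1/3}$ if $\theta<1$. Then*
$$\mathbf Q_n(E_n)\ge\exp\big\{-(I(0,1)+o(1))\,n^{1/3}\big\}.$$

*Proof.* We use two classical estimates for Brownian motion with variance $\sigma^2$ on $[0,L]$, as $L\to\infty$.

- Its drawdown stays below $w$ with probability $\exp\{-(\pi^2\sigma^2/(8w^2)+o(1))L\}$.
- Its range stays below $w$ with probability $\exp\{-(\pi^2\sigma^2/(2w^2)+o(1))L\}$. The same rate holds for the event that it stays in $(-w/2,w/2)$ and ends in a given subinterval.

Cut time into blocks of length $\lfloor Ln^{2/3}\rfloor$. Rescale time by $n^{2/3}$ and space by $n^{1/3}$. By (3.2), the rescaled increments of $S$ in a block are within $o(1)$ of those computed from the letters of that block alone. By (Q1) and Lemma 4.1, their conditional law given the past is comparable, up to a constant factor, to a law that converges to Brownian motion.

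These constant factors cost at most $C^{1+n^{1/3}/L}$ in total. This is negligible, because we let $n\to\infty$, then $L\to\infty$, and then an auxiliary parameter $\zeta\to0$. Rounding $f$ within $\zeta$ leaves only finitely many Brownian events to consider.

(i) In a block that starts at time $sn$, the rescaled drawdown is at most $f(s)+\zeta$. For $\theta=1$, multiplying the resulting bounds gives the claim.

If $\theta<1$, the rescaled maximum increases by more than $\zeta$ in at most $M/\zeta$ blocks. There are only polynomially many ways to choose these blocks. In every other block the range is at most $f(s)+2\zeta$, and we use the second Brownian estimate.

(ii) By (Q1), we may complete the last block. Suppose first that $\theta=1$, and let $Y$ be the rescaled left-hand side of the constraint.

In the first block, require a rise of more than $a+\zeta$ with drawdown less than $\zeta$. This has probability bounded below as $n\to\infty$. In a later block, starting at time $sn$, require two things: the drawdown on $[0,L-1]$ is less than $f(s)-4\zeta$, and on $[L-1,L]$ the path rises by more than $f(0)$ with drawdown less than $\zeta$. By induction, $Y\le2\zeta$ at the end of each block, and the constraint holds throughout. The requirement on the last unit of time has a Brownian probability that does not depend on $L$. The bound follows.

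If $\theta<1$, the constraint says that the rescaled path stays in the tube $[a-f(s),a]$. In the first block, bring it within $\zeta$ of the middle of the tube without leaving the tube. In a later block, require its increment to stay in $(-f(s)/2+4\zeta,\ f(s)/2-4\zeta)$, and to end in $(\zeta,2\zeta)$ or in $(-2\zeta,-\zeta)$ according as the block starts below or above the middle. Every block then ends within $3\zeta$ of the middle, and the path stays in the tube. The second Brownian estimate gives the bound. □

### 6.2. Upper bound in (6.1)

We use the stopping line of [9]. Let $\xi:=1$ if $\theta=1$, and take any $\xi\in(1,1/\theta)$ if $\theta<1$. Let $\Pi$ consist of the first vertex $y$ on each path of $\mathbb T_z$ such that
$$\xi\overline S(y)-S(y)\ge a(n-|y|)^{1/3}.$$
Every path meets $\Pi$ by generation $n$.

If $y\in\Pi$ has generation $j$, the word of its parent lies in $F_{0,j-1}$, where we take $M=a/(\xi-1)$ when $\theta<1$. Since $\xi\theta\le1$, the second inequality of (1.5) and (4.4) give
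$$\mathbf E(\mathscr C^z_n)^{\xi\theta}\le\mathbf E\sum_{y\in\Pi}e^{-\xi\theta\overline S(y)}\le C\sum_{j=1}^ne^{-\theta u(j/n)n^{1/3}}\,\mathbf Q_{j-1}(F_{0,j-1}).$$
By Lemma 6.1(i) and (6.2), this is at most $e^{-(\theta a+o(1))n^{1/3}}$. Markov's inequality, the Borel–Cantelli lemma, (4.3) and Theorem 1.4 give
$$\limsup_{n\to\infty}n^{-1/3}\log\varrho_n\le-a/\xi.$$
If $\theta<1$, let $\xi\downarrow1$.

### 6.3. Lower bound in (6.1)

Take $t=\theta$ and the set $E_n$ of Lemma 6.1(ii) in Section 4.2. Below, $g_n\lesssim h_n$ means that $g_n\le h_n\exp\{(o_\varepsilon(1)+o(1))n^{1/3}\}$. By Lemma 6.1(ii) and (6.2),
$$\mathbf EZ\gtrsim e^{-\theta an^{1/3}}.$$

Let $E_i'$ be the set of words of length $i$ that satisfy the constraints of $E_n$ up to time $i$. If $M$ is large, then $E_i'\subset F_{0,i}$, and by (3.2) we may take $E_i''=F_{\min\{i+3,n\},\,n}$. Write $u_i:=u(i/n)$. Lemma 6.1(i) gives
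$$q_i^2\,\mathbf Q_i(E_i')\lesssim e^{-2\theta u_in^{1/3}}e^{-\theta(a-u_i)n^{1/3}}=e^{-\theta(a+u_i)n^{1/3}}.$$
On $E_i'$ we have
$$e^{-\theta S_i}\lesssim e^{\theta(u_i-a)n^{1/3}},\qquad e^{\overline S_i-\theta S_i}=e^{(1-\theta)\overline S_i+\theta(\overline S_i-S_i)}\lesssim e^{((1-\theta)a+\theta u_i)n^{1/3}}.$$
The terms in $u_i$ cancel in Lemma 4.2, and we obtain
$$\mathbf EZ^2\lesssim e^{-2\theta an^{1/3}},\qquad \mathbf E\mathscr E\lesssim e^{(1-2\theta)an^{1/3}}.$$
We may thus apply (4.6) with $p_n\gtrsim1$. It gives $\varrho_n\gtrsim e^{-an^{1/3}}$ almost surely. Letting $\varepsilon\to0$ proves (6.1), and with it cases (i) and (ii) of Theorem 1.2. □

## 7. Proof of Theorem 1.2: the polynomial regime

Here $\psi(1)=0$ and $\psi'(1)<0$. Put $\bar\kappa:=\min\{\kappa,2\}$. We must show that $\tau_n=n^{\bar\kappa/(\bar\kappa-1)+o(1)}$. By monotonicity it is enough to consider dyadic $n$, and along these, polynomially small probabilities are summable.

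**Upper bound on $\tau_n$.** Fix $p\in(1,\bar\kappa)$, so that $\psi(p)<0$. Take $t=1$ and $r:=(Mn)^{1/(p-1)}$, and let
$$E_n:=\{S_i\ge-M\ \text{ and }\ \overline S_i-S_i\le\log r\ \text{ for all } i\le n\}.$$
By (Q2),
$$\mathbf Q^1_n\big[e^{(p-1)(S_l-S_i)}\big]\le Ce^{(i-l)\psi(p)}\qquad\text{for } l\le i.$$
A union bound gives $\mathbf Q^1_n(E_n)\ge1/2$ if $M$ is large. Lemma 4.2 then gives
$$\mathbf EZ\ge c,\qquad \mathbf EZ^2\le C,\qquad \mathbf E\mathscr E\le Cnr^{2-p}\le Cn^{1/(p-1)}. \tag{7.1}$$
By (4.6), $\varrho_n\ge n^{-1/(p-1)+o(1)}$. Since $\mathbf EW_k\le C$, (5.3) yields $\tau_n\le n^{p/(p-1)+o(1)}$. Let $p\uparrow\bar\kappa$.

**The number of excursions.** We claim that $\varrho_n\le n^{-1/(\bar\kappa-1)+o(1)}$. For $\kappa\ge2$, this follows from (5.2) with $t=1$.

Let $\kappa<2$, and put $v:=\psi'(\kappa)>0$. By (Q2), $S_\ell/\ell\to-v$ in $\mathbf Q_\ell^\kappa$-probability. Also $d\mathbf Q^1_\ell/d\mathbf Q^\kappa_\ell\asymp e^{(\kappa-1)S_\ell}$. For
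$$y:=\frac{1-\varepsilon}{\kappa-1}\log n,\qquad \ell:=\lceil(1+\varepsilon/2)y/v\rceil,$$
we deduce that
$$\mathbf Q^1_\ell\{S_\ell\le-y-C_2\}\ge ce^{-(\kappa-1)(1+\varepsilon)y}=cn^{-1+\varepsilon^2}.$$
By (Q1), the drawdown stays below $y$ for $n$ steps with $\mathbf Q_n^1$-probability at most $\exp(-cn^{\varepsilon^2}/\log n)$. Stop each path of $\mathbb T_z$ when its drawdown reaches $y$, or else at generation $n$. Then (1.5), (4.4) and (Q1) give $\mathbf E\mathscr C_n^z\le Ce^{-y}$, which proves the claim.

Consequently, the walk makes at least $n^{1/(\bar\kappa-1)+o(1)}$ excursions before $\tau_n$.

**The duration of the excursions.** Apply Lemma 4.3 to (7.1), with $p_n$ constant. Then $k_n$ is non-decreasing and $k_n=O(\log\log n)$. Let $z$ be the vertex provided by (4.5). Let $Y_n$ be the number of visits, during one excursion, to the set $\{x\in\mathbb T_z:\eta(x)>0\}$, which lies in generation $n+k_n$ of $\mathbb H$.

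By (3.3), $E_\varnothing Y_n\ge n^{-o(1)}$. By Lemma 2.3(ii), with sums over this set,
$$E_\varnothing Y_n^2\le2\sum_{x,y}\mu(x)G(x,y)\le n^{o(1)}\mathscr E\le n^{1/(p-1)+o(1)}.$$

Let $m$ be a large dyadic integer and $N:=\lceil m^{1/(p-1)+\varepsilon}\rceil$. For each $n\in[m/2,m]$, Chebyshev's inequality shows that the first $N$ excursions visit generation $n+k_n$ at least $Nm^{-\varepsilon}$ times, except with probability at most $m^{-\varepsilon/2}$. These generations are distinct. By Markov's inequality and the Borel–Cantelli lemma, almost surely for large $m$, at least half of them receive that many visits. So the first $N$ excursions last at least $cNm^{1-\varepsilon}$ steps.

Letting $\varepsilon\to0$ and $p\uparrow\bar\kappa$, we find that the first $N$ excursions last at least $N^{\bar\kappa+o(1)}$ steps as $N\to\infty$. Hence $\tau_n\ge n^{\bar\kappa/(\bar\kappa-1)+o(1)}$. □

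## 8. Proof of Theorem 1.3

The functions $\psi$ are convex and differentiable, and they depend continuously on the recurrent law. Hence so does $\psi'(1)$, which gives the openness statement. The main task is to construct a critical law with $\psi(1)>0$.

Let $b\ge3$, and call the child with digit $(1,\dots,1)$ *central*. The *central ray* from $z$ is the sequence $z^0=z,z^1,z^2,\dots$, in which each vertex is the central child of the previous one. Note that $B(z^1)\subset\mathbb T_z$.

For $\Lambda\in(1,2]$ and small $\varepsilon>0$, we define two vectors by normalizing weights.

- The *plain* vector $\omega^0$ gives weight $1$ to the parent and weight $\varepsilon$ to every other move.
- The *steep* vector $\omega^1$ is the same, except that the central child has weight $\Lambda$.

Moves of weight $\varepsilon$ are called *rare*. Both vectors satisfy $\omega(\uparrow)\ge1/4$ and $b\,\omega(\uparrow)-\omega(\downarrow)\ge1/8$. So the constants in Lemma 2.1 do not depend on $\Lambda$ or $\varepsilon$. In this section, no constant depends on $\varepsilon$. Let
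$$\nu_p:=p\,\delta_{\omega^1}+(1-p)\,\delta_{\omega^0}.$$

### 8.1. Two estimates

Consider any recurrent environment made of these two vectors, and any central ray. There is $c_1>0$, independent of $\Lambda$, such that for $j\le i$ and $u\in B(z^i)$,
$$P_u\{\text{the walk leaves } B(z^j) \text{ without visiting } \{z^j,\dots,z^i\}\}\le Ce^{-c_1(i-j)}. \tag{8.1}$$
Indeed, by (2.3) there is a constant $L$ such that, with probability at least $1/2$, the walk reaches generation $|z^i|$ without leaving $\mathbb T_{z^{i-L}}$. It may then make $L$ upward steps to $z^{i-L}$. So it hits $z^{i-L}$ before leaving $B(z^{i-L})$ with probability at least $c$. Iterating proves (8.1).

Fix $\Lambda\in(1,2]$ with $\Lambda^2<e^{c_1}$. We claim that
$$P_{z^1}\{\text{the walk leaves } \mathbb T_z \text{ before hitting } z\}\le C\varepsilon. \tag{8.2}$$
The proof of (2.2) applies with $\Lambda^2$ in place of $b$. So the mean number of visits to $z^i$ before generation $|z|$ is reached is at most $C\Lambda^{2i}$. On the event in (8.2), the walk makes a rare move from some $z^i$ and then leaves $B(z^1)$ without returning to the ray. By (8.1), this has probability at most $C\varepsilon\sum_i\Lambda^{2i}e^{-c_1i}$, which proves the claim.

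### 8.2. Steep rays are traps

Suppose that $\nu_p$ is recurrent, and put $\lambda:=\sqrt\Lambda$. Consider the central ray from the root, with $z^{-1}:=\partial$. With probability $p^n$, the vertices $z^0,\dots,z^{n-1}$ are all steep. On this event, watch the walk on $\{z^{-1},\dots,z^n\}$, and let $J$ be its index.

By (8.1), one step from an index $0\le i<n$ multiplies $\lambda^{-J}$ on average by at most
$$\frac{\Lambda/\lambda+\lambda}{\Lambda+1}+C\varepsilon,$$
which is less than $1$ for small $\varepsilon$. Optional stopping gives $P_{z^i}\{T_\partial<T_{z^n}\}\le\lambda^{-i-1}$. In particular, the walk from the root reaches $z^n$ before $\partial$ with probability at least $1-1/\lambda$. By (8.1) again, the walk from $z^n$ reaches $\partial$ before returning with probability at most $C\lambda^{-n}$. Hence $\mu(z^n)\ge c\lambda^n$, and
$$\psi(1)\ge\log(p\lambda). \tag{8.3}$$
Fix $p_0\in(1/\lambda,1)$.

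### 8.3. Recurrence for $p\le p_0$

We show that, if $\varepsilon$ is small, $\varrho_n$ decays exponentially under $\nu_p$ for every $p\le p_0$. Since $\varrho_n$ depends only on the first $n$ generations, we may make all sufficiently deep vertices plain. The environment is then recurrent.

Fix $\ell\ge3$ and a ray $(x_j)$. Put $A^0:=\{\partial\}$ and $A^i:=A_{i\ell}$ for $i\ge1$. Let
$$s_i:=\sup_{u\in A^i}P_u\{T_{A^{i+1}}<T_{A^{i-1}}\}.$$
Comparison with a birth-and-death chain gives
$$P_\varnothing\{T_{x_{n\ell}}<T_\partial\}\le\prod_{i=1}^{n-1}\frac{s_i}{1-s_i}. \tag{8.4}$$

Write $j:=i\ell$. By (2.1) and (2.3), a walk started in $A_j$ reaches a vertex $u'$ with $|u'|\le j+L$ before entering $B_{j+2}$, except with probability $Cb^{-L}$. From $u'$ it may go straight up to generation $j-\ell-1$, crossing $A^{i-1}$ on the way. Hence $1-s_i\ge c_\ell$, for some $c_\ell>0$ that does not depend on $\varepsilon$.

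Call block $i$ *bad* if some vertex $y\in B_{j+\ell}$ of generation $j+\ell$ lies on the central ray of $y_{j+1}$ and has $y_{j+1},\dots,y_{j+\ell-1}$ all steep. We claim that, for any $\zeta>0$ and small enough $\varepsilon$, we have $s_i\le\zeta$ unless block $i$ is bad.

Choose $L\ge\ell$ with $Cb^{-L}\le\zeta/2$. Call a step from a generation at most $j+L$ *faulty* in either of two cases:

- it is rare;
- it goes from a vertex $z$ of generation $j+L$ to $z^1$, and the walk then leaves $\mathbb T_z$ before returning to $z$.

By (2.2) and (8.2), the walk from $u'$ makes a faulty step before reaching generation $j-\ell-1$ with probability at most $C\varepsilon b^{L+\ell}$. This is at most $\zeta/2$ for small $\varepsilon$.

If no step is faulty, the projection of the walk onto the generations up to $j+L$ moves only along edges of $\mathbb T$, and moves down only from a steep vertex to its central child. Since $u'\notin B_{j+2}$, the common ancestor of $u'$ and any vertex of $B_{j+\ell}$ has generation at most $j+1$. So the walk can enter $B_{j+\ell}$ only if the block is bad. This proves the claim.

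Given $x_j$, the mean number of descendants $x_{j+\ell}$ for which block $i$ is bad is at most $(9b)^dp_0^{\ell-1}$. Different blocks involve disjoint generations. Summing the $t$-th power of (8.4) over generation $n\ell$, we obtain for $t\in(0,1]$
$$\mathbf E\varrho_{n\ell}^t\le b^{d\ell}\Big[(9b)^dp_0^{\ell-1}c_\ell^{-t}+b^{d\ell}(\zeta/c_\ell)^t\Big]^{n-1}.$$
Choose $\ell$ large, then $t$ small, then $\zeta$ small, and finally $\varepsilon$ small. The bracket is then less than $1$, as required.

### 8.4. Conclusion

Fix such an $\varepsilon$, and take $\delta$ so small that $\omega^0,\omega^1\in\Sigma_\delta$. By Theorem 1.1 and Sections 6 and 7, $\varrho_n$ does not decay exponentially under a critical law. So $\nu_p$ is recurrent and not critical for $p\le p_0$.

The law $\nu_1$ is transient, because under it $|X_n|$ is a random walk with positive drift. Hence $\nu_p$ is critical for some $p>p_0$. By (8.3), every such law has $\psi(1)>0=\min_{[0,1]}\psi$, and so $\psi'(1)>0$. This is case (ii).

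For $(p,s)\in[0,1]^2$, let $\nu_{p,s}$ be the law of
$$(1-s)\,\omega+s\,\big(p\,\omega^1+(1-p)\,\omega^0\big),\qquad\text{where }\omega\text{ has law }\nu_p.$$
The laws on the side $p=0$ of the square are recurrent, and those on the side $p=1$ are transient. So the compact set of parameters for which $\nu_{p,s}$ is critical meets every path between these two sides. It therefore contains a connected subset that joins the sides $s=0$ and $s=1$.

At $s=0$, we have seen that $\psi'(1)>0$. At $s=1$ the environment is deterministic, and $|X_n|$ is a lazy nearest-neighbour walk. A recurrent walk of this kind for which $\varrho_n$ does not decay exponentially has $\varrho_n\asymp1/n$. By (6.1), this forces $\psi'(1)<0$, which is case (iii). By continuity, $\psi'(1)$ vanishes somewhere on the connected set, which is case (i). □
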